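\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\tg}{\mathsf{tag}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\inp}{\mathsf{in}}
\newcommand{\outp}{\mathsf{out}}
\newcommand{\IV}{\mathit{IV}}
\newcommand{\JH}{\mathsf{JH}}
\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\Msg}{\mathcal{M}}

\title{Settling the indifferentiability problem for the JH hash mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the provable security of hash functions, a basic question is how many queries it takes to tell a mode of operation from a random oracle when the underlying permutation is ideal and public. The mode of the SHA-3 finalist JH uses a $2n$-bit permutation and produces an $n$-bit digest. It is proved in~\cite{MPS16} that about $2^{n/2}$ queries are necessary, and about $2^{n}$ trivially suffice. Going beyond $2^{n/2}$ is difficult because unrelated computations then begin to share permutation calls, and every digest reveals half of an internal state. In this paper we show that the true threshold is $2^{2n/3}$, up to constant factors. We prove that a simple simulator withstands this many queries, and we give a distinguisher of matching cost that defeats even simulators with exponentially many oracle queries. For JH-512, the exponent rises from $256$ to $1024/3\approx 341$.
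\end{abstract}

\section{Introduction}

\subsection{Indifferentiability of hash functions}
Many hash functions are built by iterating one fixed permutation. To assess the iteration itself, one takes the permutation to be uniformly random and lets the adversary evaluate it in both directions. The standard requirement is \emph{indifferentiability} from a random oracle~\cite{MRH04,CDMP05}. It asks for a \emph{simulator} which, given access to a random oracle, imitates the permutation so well that the oracle appears to be the hash function built from it. A mode with this property can replace a random oracle in any single-stage security game~\cite{MRH04,RSS11}. The guarantee lasts only for a certain number of queries, as the following example shows.

\begin{example}\label{ex:sponge}
Consider a sponge~\cite{BDPV08} whose state has two $n$-bit halves. It absorbs a block $m$ by moving from $(h,u)$ to $\pi(h+m,u)$, where $+$ is bitwise {\sc xor}. After about $2^{n/2}$ queries, the adversary knows two messages which lead to states $(h,u)$ and $(h',u)$ with the same right half. Appending the blocks $h$ and $h'$ takes both to $\pi(0,u)$. From then on, every common suffix gives a collision. A random oracle has no such pair of messages.
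\end{example}

The length of the part of the state that the message does not enter is called the \emph{capacity}. A sponge of capacity $c$ is indifferentiable up to about $2^{c/2}$ queries~\cite{BDPV08}, and by the above attack, no further.

\subsection{The JH mode}
JH~\cite{Wu11} was one of the five finalists of the SHA-3 competition. Its mode differs from Example~\ref{ex:sponge} by a single {\sc xor}. The block is added once more, to the other half, after the permutation:
\[
(h,u)\ \longmapsto\ \pi(h+m,u)+(0,m).
\]
The digest is the right half of the last state. Two states with the same right half can still be steered into the same permutation call. But this takes two different blocks, so the states remain different afterwards.

JH also ends every message with a block that encodes its length. Bhattacharyya, Mandal and Nandi~\cite{BMN10} observed that this padding is essential.

\begin{example}\label{ex:nopad}
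Suppose every sequence of blocks is a valid message. The adversary picks a random message $w$, obtains its digest $a$, and asks for $\pi(0,a)=(d,y)$. Only then does it evaluate $w$ through the permutation, reaching a state $(h,a)$. The digest of $w$ followed by the block $h$ must be $y+h$. The simulator had to choose $y$ before it learnt $w$, and it needs about $2^{n}$ oracle queries to find a suitable $h$.
\end{example}

With a length block, the attack fails because $h$ is unlikely to be a legal last block.

\subsection{The indifferentiability problem for JH}
How secure is the padded mode? A bound of $n/3$ bits is proved in~\cite{BMN10}. Moody, Paul and Smith-Tone~\cite{MPS16} raise this to $n/2$ bits, and leave open how much further it can be raised. To our knowledge, theirs is the best bound available. In the other direction, a collision on the whole state gives an attack with about $2^{n}$ queries.

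Two difficulties arise beyond $2^{n/2}$ queries. First, right halves collide often, so a new query can attach itself to old ones and let the adversary hash messages that it never set out to hash. Second, a valid message can be a prefix of another. The adversary therefore learns right halves of internal states before the simulator does, and can prepare queries for them as in Example~\ref{ex:nopad}. When such a state finally appears, the simulator has only $n$ bits of it left to choose.

In this paper, we show that the mode has exactly $2n/3$ bits of security. If the last block of a padded message takes at most $\varphi$ values, then every distinguisher of cost $q$ has advantage
\[
O\!\left(\frac{q^{3}}{2^{2n}}+\frac{(\varphi+n)\,q}{2^{n}}\right)
\]
(Theorem~\ref{thm:upper}). In JH we have $n=512$ and $\varphi\le 2^{128}$, so the first term sets the threshold. Conversely, there is a distinguisher of cost $O(2^{2n/3})$ with constant advantage (Theorem~\ref{thm:lower}).

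\subsection{Related work}
The collision resistance of JH is studied in~\cite{LH12}, and a general family of sponge-like modes in~\cite{AMP12}. More recent work asks whether permutation-based hashing can be secure beyond half the capacity. The double sponge of Lefevre and Mennink~\cite{LM24} reaches $2c/3$ bits, using two permutation calls per block and a state twice as wide as the permutation. The feed-forward sponge of~\cite{GHJ25} makes one call per block and improves preimage resistance, but its indifferentiability bound is comparable to that of the ordinary sponge. Since JH has capacity $n$, our result shows that it already reaches $2c/3$ bits with one call per block.

Our simulator is of the usual kind~\cite{CDMP05,BDPV08}, which keeps track of the messages whose states can be computed. We make the distinguisher evaluate all its hash queries at the end, as in~\cite{HKT11}, and compare transcripts in the manner of~\cite{Pat08}. The new part of the proof is the analysis of when the simulator fails. Our attack takes from~\cite{BMN10} the idea of making the simulator commit to the continuation of a message it does not know.

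\subsection{Organization of the paper}
Section~\ref{sec:model} defines the mode and the security notion. Section~\ref{sec:strategy} gives an outline of the argument, and Section~\ref{sec:main} proves the security bound and the matching attack. Section~\ref{sec:disc} discusses some questions that remain. The probability estimates for one lemma are in the Appendix.

\section{Modeling the JH mode}\label{sec:model}

\subsection{Blocks, states and padding}
Let $G=\{0,1\}^{n}$ and $N=2^{n}$. Elements of $G$ are \emph{blocks} and elements of $G^{2}$ are \emph{states}. We write $s=(s_L,s_R)$ and call $s_R$ the \emph{tag} of $s$. Fix an initial state $\IV$. A permutation $\pi$ of $G^{2}$ assigns a state to every sequence of blocks:
\begin{equation}\label{eq:iter}
s(\varepsilon)=\IV,\qquad s(wm)=\pi\bigl(s(w)+(m,0)\bigr)+(0,m).
\end{equation}
We write $s(w)=(\ell(w),\tg(w))$.

We identify each message with its padded form. Thus there is an efficiently decidable set $\Msg$ of non-empty sequences, which we call \emph{complete}, and $\JH^{\pi}(M)=\tg(M)$ for $M\in\Msg$.

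\begin{definition}
$\Msg$ is a \textbf{length padding with $\varphi$ endings} if:
\begin{enumerate}[label=(P\arabic*)]
\item there is a set $\Phi$ of $\varphi$ blocks which contains the last block of every complete sequence;
\item for every sequence $w$, there are at most two blocks $f$ such that $wf$ is complete.
\end{enumerate}
\end{definition}

The attack uses a different property, for some constant $k$.
\begin{enumerate}[label=(P\arabic*),start=3]
\item There are a sequence $w_0$ of constant length and blocks $f_k,f_{k+3}$ such that $w_0vf_j$ is complete whenever $j\in\{k,k+3\}$ and $v\in G^{j}$.
\end{enumerate}

\begin{example}
In JH~\cite{Wu11}, $n=512$. A message of $L<2^{128}$ bits is followed by a one, then $383+(-L\bmod 512)$ zeros, and then $L$ written in $128$ bits. The iteration begins by absorbing a zero block, which we take to be $w_0$. The last block depends only on $L$, which gives (P1) with $\varphi\le 2^{128}$, and also (P3). Given all the other blocks, either the message fills them, or it ends just before their last one-bit. This gives (P2).
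\end{example}

\subsection{Tables}
A \emph{table} is a finite set of pairs $e=(x,y)$ of states, with \emph{input} $x$ and \emph{output} $y$. A sequence is \emph{computable} from a table if its state can be evaluated by~\eqref{eq:iter} with the table in place of $\pi$. For $e=(x,y)$ we set
\[
\inp(e)=x_L,\qquad \tg(e)=x_R,\qquad \outp(e)=y_L,\qquad \sh(e)=x_L+y_R,
\]
and call $\sh(e)$ the \emph{shift} of $e$. We use the following restatement of~\eqref{eq:iter} throughout.

\begin{obs}\label{obs:step}
A pair $e$ can be applied to a state $(h,u)$ iff $u=\tg(e)$. The block used is then $h+\inp(e)$, and the next state is $(\outp(e),\,h+\sh(e))$.
\end{obs}

\subsection{Distinguishers and simulators}
A \emph{distinguisher} $D$ makes hash queries $M\in\Msg$ and forward and inverse permutation queries, and outputs a bit. Its running time is unrestricted. Its \emph{cost} is the number of permutation queries plus the total number of blocks in its hash queries.

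In the \emph{real world}, the queries are answered by $\JH^{\pi}$, $\pi$ and $\pi^{-1}$, for a uniformly random $\pi$. In the \emph{ideal world}, hash queries are answered by a uniformly random function $\rho:\Msg\to G$. Permutation queries are answered by a simulator $S$, which may query $\rho$ but does not see the hash queries of $D$. The \emph{advantage} $\Adv(D,S)$ is the absolute difference between the probabilities that $D$ outputs $1$ in the two worlds.

\section{Proof strategy for the indifferentiability problem}\label{sec:strategy}
The simulator answers at random, except when it recognizes the last permutation call of a complete sequence $M$. It then \emph{serves} $M$, by giving $M$ the state $(\lambda(M),\rho(M))$, where $\lambda(M)$ is a private random block. The simulation goes wrong mainly when a complete sequence becomes computable without being served. We first reduce the problem to bounding the probability of such a failure.

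Serving queries are hard to analyze, since the adversary may have known $\rho(M)$ for a long time. A single such query can make a large number of sequences computable at once. We handle this by looking at the same run in two ways, which differ in when $\lambda(M)$ is drawn.

In the first view, $\lambda(M)$ is drawn as soon as anyone asks for $\rho(M)$. The sequence $M$ becomes the root of a separate tree of states, which grows as queries arrive, and serving $M$ merely attaches this tree to the computable ones. Every step in the growth of this \emph{forest} has $2n$ fresh random bits. We can therefore show that the forest has few coincidences, even if the adversary sees all of it.

In the second view, $\lambda(M)$ is drawn only when $M$ is served. The values that would cause a failure then form a set which is determined by the earlier queries. The bounds from the first view show that these sets are small in total.

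The largest of these sets comes from walks of three prepared queries, and the attack exploits exactly such walks. With $O(N^{2/3})$ queries, the adversary can prepare valid continuations of $M$ for most values of $\lambda(M)$ at once.

\section{Solving the indifferentiability problem for JH}\label{sec:main}
Until Section~\ref{sec:attack}, we fix a length padding with $\varphi$ endings and a distinguisher $D$ of cost at most $q\ge1$. We may assume that $D$ is deterministic. We also let $D$, after fixing its output, evaluate each of its hash queries by forward queries. This does not change its advantage. It now makes at most $q$ permutation queries and at most $q$ hash queries. We assume $\varphi q\le N$, since otherwise the bound is trivial. All constants hidden in $O(\cdot)$ are absolute.

\subsection{The simulator}
The simulator $S$ keeps a table $T$, initially empty, and a private, lazily sampled random function $\lambda:\Msg\to G$. Put $R(M)=(\lambda(M),\rho(M))$. A query whose answer is in $T$ is answered from $T$. New queries are answered as follows.
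\begin{itemize}
\item On a forward query $x$, suppose there is a complete $wf$ such that $w$ is computable and $x=s(w)+(f,0)$. Then $S$ takes the first such $wf$ in some fixed order and answers $R(wf)+(0,f)$. We say that the query \emph{serves} $wf$.
\item Every other forward query, and every inverse query, gets a uniformly random answer. The resulting pair is called \emph{ordinary}.
\end{itemize}
The new pair is added to $T$. The simulator \emph{aborts}, and answers $\bot$ from this query on, if:
\begin{enumerate}[label=(S\arabic*)]
\item the new pair shares its input or output with an earlier pair; or
\item a complete sequence becomes computable, and this query does not serve it; or
\item more than $6q+1$ sequences are computable.
\end{enumerate}
Thus $S$ makes at most one oracle query per query it receives, and runs in time polynomial in $q$ and $n$.

\begin{obs}\label{obs:consistent}
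As long as neither (S1) nor (S2) has occurred, every complete computable sequence $M$ has been served and has the state $R(M)$.
\end{obs}

\begin{lemma}\label{lem:transcript}
$\Adv(D,S)$ is at most the probability that $S$ aborts in the ideal world.
\end{lemma}
\begin{proof}
Let $\tau$ be the transcript of an ideal run with no abort, and let its table have $p$ pairs. The transcript determines which queries serve which sequences, and no sequence is served twice. So $\tau$ prescribes $p$ independent uniform elements of $G^{2}$, each either a random answer or a value of $R$. Its ideal probability is therefore at most $N^{-2p}$.

Every hash query in $\tau$ is computable from the table, and by Observation~\ref{obs:consistent} its answer is the tag so computed. Hence every permutation extending the table produces $\tau$ in the real world. The table is a partial permutation, so this has probability at least $N^{-2p}$.

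Thus, for any set of transcripts, the ideal probability exceeds the real one by at most the probability of an abort. We apply this to the transcripts with output $1$, and to those with output $0$.
\end{proof}

\subsection{The forest}
A complete sequence $M$ is \emph{sampled} once $D$ or $S$ has asked for $\rho(M)$. In this subsection we draw all of $R(M)$ at that moment. This does not change the ideal run.

\begin{definition}\label{def:forest}
At any point of the run, the \textbf{forest} is the least collection of \textbf{nodes} (sequences with states) and \textbf{entries} (pairs) closed under the following rules.
\begin{enumerate}[label=(F\arabic*)]
\item $\varepsilon$ is a node with state $\IV$, and each sampled $M$ is a node with state $R(M)$.
\item Every ordinary pair is an entry.
\item If $w$ is a node, $wf$ is sampled, and $x=s(w)+(f,0)$ is not the input of an ordinary pair, then $(x,R(wf)+(0,f))$ is an entry, the \textbf{final entry} of $wf$.
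\item If an entry applies to a node $w$ with block $m$, and $wm$ is not complete, then $wm$ is a node, with the state given by Observation~\ref{obs:step}.
\end{enumerate}
\end{definition}

The forest changes only when an ordinary pair is created or a sequence is sampled. We call these events \emph{steps}. There are at most $J=2q$ of them. Each step draws a fresh uniform $(g,z)\in G^{2}$, as follows.
\begin{itemize}
\item A \emph{forward step} answers the query $x$ with $(g,z+x_L)$. Before the draw, we discard the final entry with input $x$, if there is one, and everything derived from it, as (F3) requires. The \emph{own entry} of the step is the new pair. Its shift is $z$.
\item An \emph{oracle step} samples $M=wf$ and sets $R(M)=(g,z)$. If $w$ is already a node and (F3) applies, the own entry is the final entry of $M$. Its shift is $z+\ell(w)$. Otherwise there is no own entry.
\item An \emph{inverse step} answers the query $y$ with $(g+y_R,z)$. The own entry is the new pair. Its tag is $z$ and its shift is $g$.
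\end{itemize}
Nodes and entries present just before the draw are \emph{old}. An object which is discarded and later derived again is treated as a new object.

We now describe what a step is expected to add. The counts in this description use Lemma~\ref{lem:structure} for the preceding steps.

The \emph{primaries} of a forward or oracle step are the incomplete sequences obtained by applying the own entry to old nodes, together with $M$ in an oracle step. There are at most two. Their states have the form $(g,z+\delta)$, with distinct values $\delta$ fixed before the draw. For each primary $v$ and each previously sampled $vf$, we call the final entry of $vf$ an \emph{attached entry}. It has the tag of $v$ and the shift $g+\rho(vf)$. By (P2), a step has at most four attached entries.

A \emph{candidate} is one of the following combinations of a node and an entry:
\begin{enumerate}[label=(\alph*)]
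\item a primary of the step and an old entry;
\item an old node and an attached entry;
\item in an inverse step, an old node and the own entry.
\end{enumerate}
A candidate is a \emph{hit} if the two tags agree. The sequence obtained by applying the entry to the node is then called a \emph{secondary}. Observation~\ref{obs:step} gives the following in all three cases.

\begin{obs}\label{obs:hit}
For each candidate there are $z_0,c,c'\in G$, fixed before the draw, such that it is a hit iff $z=z_0$. In that case it uses the block $g+c$ and leads to the tag $g+c'$.
\end{obs}

Finally, each step has a list of at most nine \emph{symbols}. For an inverse step these are $g$ and $z$. For the other steps they are $g$, the tags of the primaries, the shifts of the own and attached entries, and the sum of $g$ and the shift of the own entry. Given the past, each symbol on its own is uniform in $G$. We count symbols by their positions in these lists. Put
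\[
K=324\,(J^{2}/N+2n).
\]

\begin{definition}\label{def:regular}
A step is \textbf{regular} if none of the following holds after its draw.
\begin{enumerate}[label=(B\arabic*)]
\item The own entry is ordinary and shares its input or output with an earlier pair of $T$.
\item Some value is a symbol of three different steps.
\item Some value is the sum of more than $K$ ordered pairs of symbols, where the two symbols of each pair come from different steps.
\item There have been more than $J$ hits in all.
\item A primary of this step has the tag of the own entry. Or a primary of this step, or its own entry if it is an inverse step, has the tag of an old node which was not created as a primary.
\item A primary of this step has the tag of an old node $w$, and $g+\ell(w)\in\Phi+\Phi$.
\item A hit uses a block which is in $\Phi$ or is the last but one block of a sampled sequence. Or it leads to the tag of an old node, an old entry, the own entry or a primary of this step.
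\item Two of the own and attached entries have the same shift.
\item Two hits lead to the same tag.
\end{enumerate}
\end{definition}

We write $g_\sigma$ for the value $g$ drawn in step $\sigma$.

\begin{lemma}\label{lem:structure}
Suppose all steps so far are regular. Then each of them added exactly its own entry, primaries, attached entries and secondaries, and the current forest has these properties.
\begin{enumerate}[label=(\roman*)]
\item Distinct entries have distinct inputs, and each node has one state. There are at most $3J+1$ nodes and $5J$ entries.
\item Distinct nodes $w,w'$ with the same tag are primaries of different steps, and $\ell(w)+\ell(w')\notin\Phi+\Phi$. In particular $\ell(w)\ne\ell(w')$. No three nodes have the same tag.
\item A node with the tag of a pair created by an inverse step is a primary.
\item For each $c\in G$, there are at most $K+4$ choices of a forward or oracle step $\sigma$ and an entry $e$ such that $g_\sigma+\sh(e)=c$.
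\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the number of steps. Discarding preserves (i)--(iv), so consider what a regular step adds.

We first check that the new entries have new inputs. For the own entry of a forward step, this is ensured by the discarding. In an oracle step for $wf$, the input $s(w)+(f,0)$ of the own entry is not ordinary. If it were the input of an old final entry, of $w'f'$ say, then (ii) would give $w'=w$ and so $f'=f$, but $wf$ was not sampled earlier. In an inverse step, the input is not that of an ordinary pair, by (B1). It is not that of a final entry either, since this would give a hit with a block in $\Phi$. For the same reason, no attached entry has the input of an old entry. The attached entries have distinct inputs, which differ from that of the own entry by (B5). It follows that the primaries and secondaries are new sequences, each with one state.

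Next, nothing else can be derived. The own entry does not apply to a primary, by (B5). An attached entry applies to no primary other than its own, and there it gives a complete sequence. By (B7), the secondaries are incomplete, no entry applies to them, and they have no sampled one-block extensions. Together with (B4), this proves the first claim and (i).

The two primaries of a step have different tags. By (B7) and (B9), a new secondary shares its tag with no other node. By (B5) and (B6), a new primary can share its tag only with an old primary, and only in the way allowed by (ii). Tags of primaries are symbols, so (B2) rules out three nodes with one tag. This proves (ii). Property (iii) follows from (B5) if the node is older than the pair, and from (B7) otherwise.

For (iv), the choices in which $e$ was created in a step other than $\sigma$ number at most $K$, by (B3). If $e$ is the own entry of $\sigma$, then $c$ is a symbol of $\sigma$, which happens for at most two steps. If $e$ is an attached entry of $\sigma$, then it is the final entry of a sequence $M$ with $\rho(M)=c$. Such an $M$ is a node with tag $c$, so there are at most two of them, and each has at most one final entry.
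\end{proof}

The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:regular}
The probability that some step is not regular is $O\bigl(q^{3}/N^{2}+(\varphi+n)q/N\bigr)$.
\end{lemma}

We now relate the forest to what the simulator sees.

\begin{lemma}\label{lem:contain}
Suppose all steps so far are regular, and neither (S1) nor (S2) has occurred. Then every pair of $T$ is an entry, and every computable sequence is a node with the same state. In particular, (S3) has not occurred.
\end{lemma}
\begin{proof}
A sequence computable from pairs of $T$ which are entries is a node with the same state. This follows by induction on its length, using (F4) if it is incomplete, and Observation~\ref{obs:consistent} and (F1) if it is complete.

Now consider the pairs of $T$ in order of creation. Ordinary pairs are entries. If $(x,y)$ serves $wf$, then $w$ is computable from earlier pairs and hence is a node. Since (S1) has not occurred, $x$ is not the input of an ordinary pair. So $(x,y)$ is an entry by (F3).

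Finally, there are at most $3J+1=6q+1$ nodes.
\end{proof}

\begin{lemma}\label{lem:ordinary}
If a forward or inverse step and all earlier steps are regular, then $S$ does not abort at the corresponding query.
\end{lemma}
\begin{proof}
(S1) is excluded by (B1). The derivations in Lemma~\ref{lem:contain} use only entries whose inputs are in $T$. So the earlier pairs and the previously computable sequences survive any discarding, and are old.

A newly computable sequence first uses the new pair at a previously computable sequence. In an inverse step this gives a secondary. In a forward step it gives a primary, which is incomplete because the query serves nothing. A pair of $T$ can continue a primary only to a secondary. Secondaries are incomplete and cannot be continued. So (S2) does not occur, and by Lemma~\ref{lem:contain}, neither does (S3).
\end{proof}

\subsection{Serving queries}
Suppose the $i$th serving query is made before any abort. Let it serve $M_i=wf$ and create the pair $e$, and let $T_i$ be the table including $e$. The run has not yet read $\lambda(M_i)$. So $\lambda(M_i)$ is uniform given $\rho(M_i)$ and all earlier queries and answers. We call this data the \emph{history}. It determines everything about $e$ except $\outp(e)=\lambda(M_i)$.

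The \emph{heads} of this query are the sequences obtained by applying $e$ to previously computable sequences. One of them is $M_i$. Each head $v$ has the state $(\lambda(M_i),\tg(v))$, and $\tg(v)$ is determined by the history.

\begin{definition}
Let $v$ range over the heads of the $i$th serving query, and let $e_1,e_2,e_3$ range over $T_i$, with $\tg(e_1)=\tg(v)$. The set $Z_i\subseteq G$ consists of the following values.
\begin{enumerate}[label=(Z\arabic*)]
\item $\outp(e')$, for every earlier pair $e'$ whose output has right half $\rho(M_i)+f$.
\item $\inp(e_1)+f'$, for every $f'\in\Phi$.
\item $\sh(e_1)+\tg(e_2)$, if $e_1=e$ or $e_1$ comes from an inverse query.
\item $\sh(e_1)+\tg(e_2)$, if $e_1$ comes from an earlier forward query and $\outp(e_1)+\inp(e_2)\in\Phi$.
\item $\sh(e_1)+\tg(e_2)$, if $e_1$ comes from an earlier forward query and $\outp(e_1)+\sh(e_2)=\tg(e_3)$.
\end{enumerate}
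\end{definition}

None of these clauses mentions $\outp(e)$. So $Z_1,\ldots,Z_i$ are determined by the history.

\begin{lemma}\label{lem:serving}
Suppose all steps up to the $i$th serving query are regular, including the one which samples $M_i$. Then:
\begin{enumerate}
\item if $\lambda(M_i)\notin Z_i$, the simulator does not abort at this query;
\item $|Z_1|+\cdots+|Z_i|\le q\,(8\varphi+4K+8)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:contain} and (F3), all pairs of $T_i$ are entries. By Lemma~\ref{lem:structure}(ii), a head other than $M_i$ does not end in a block of $\Phi$. So it is incomplete, and is a node by (F4). The heads of earlier serving queries are computable, so they are nodes too. Each head becomes computable at its own query, so all these heads are distinct. In particular, at most two of them have any given tag.

\emph{Part 1.} Let $h=\lambda(M_i)$. If (S1) occurs, then $h$ is listed in (Z1). If (S2) occurs, the offending sequence properly extends a head $v$. So there are pairs $e_1,\ldots,e_r$ of $T_i$, with $r\ge1$, which apply in turn starting from $(h,\tg(v))$, and the last of them uses a block in $\Phi$.

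If $r=1$, then $h$ is listed in (Z2). If $r\ge2$, Observation~\ref{obs:step} gives $h=\sh(e_1)+\tg(e_2)$. This is listed in (Z3) unless $e_1$ comes from an earlier forward query. In that case, $e_2$ uses the block $\outp(e_1)+\inp(e_2)$ and leads to the tag $\outp(e_1)+\sh(e_2)$. So $h$ is listed in (Z4) if $r=2$, and in (Z5) if $r\ge3$. Thus $h\notin Z_i$ excludes (S1) and (S2), and Lemma~\ref{lem:contain} then excludes (S3).

\emph{Part 2.} We count the contribution of each clause over the first $i$ serving queries together. Recall that $|T_i|\le q$. Note also that the values $\outp(e_1)$, for distinct pairs $e_1$ from forward queries, are the values $g_\sigma$ of distinct forward or oracle steps.
\begin{itemize}
\item (Z1): The pair $e'$ and the last block $f\in\Phi$ determine the digest of the served sequence. At most two sampled sequences have that digest. This gives at most $2\varphi q$ values.
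\item (Z2): Each $e_1$ has the tag of at most two heads. This gives at most $2\varphi q$ values.
\item (Z3): If $e_1$ comes from an inverse query, then $v$ is a primary by Lemma~\ref{lem:structure}(iii). So $\tg(v)$ and $\tg(e_1)$ are equal symbols of different steps, and by (B3) there are at most $K$ choices of $(v,e_1)$. If $e_1$ is the serving pair of $v$, then $v$ has the same tag as the node to which $e_1$ was applied. By Lemma~\ref{lem:structure}(ii) and (B3), there are at most $K$ such heads. With the choice of $e_2$, we get at most $2Kq$ values.
\item (Z4): The pair $e_2$ and an element of $\Phi$ determine $\outp(e_1)$. By (B2) this leaves at most two choices of $e_1$, each with at most two heads. This gives at most $4\varphi q$ values.
\item (Z5): For each $e_3$, Lemma~\ref{lem:structure}(iv) leaves at most $K+4$ choices of $(e_1,e_2)$, each with at most two heads. This gives at most $2(K+4)q$ values. \qedhere
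\end{itemize}
\end{proof}

\begin{theorem}\label{thm:upper}
For every length padding with $\varphi$ endings and every $q$, the simulator $S$ satisfies
\[
\Adv(D,S)=O\!\left(\frac{q^{3}}{2^{2n}}+\frac{(\varphi+n)\,q}{2^{n}}\right)
\]
for all distinguishers $D$ of cost at most $q$.
\end{theorem}
\begin{proof}
Let $B=q(8\varphi+4K+8)$. Let $A_i$ be the event that there is an $i$th serving query and $|Z_1|+\cdots+|Z_i|\le B$. By Lemmas~\ref{lem:ordinary} and~\ref{lem:serving}, if $S$ aborts, then either some step is not regular, or there is an $i$ such that $A_i$ holds and $\lambda(M_i)\in Z_i$.

Both $A_i$ and $Z_i$ are determined by the history at the $i$th serving query, and $\lambda(M_i)$ is uniform given that history. (We do not condition on regularity, which depends on $\lambda(M_i)$.) So the second alternative has probability at most
\[
\frac1N\,\mathbb{E}\Bigl[\sum_i \mathbf{1}_{A_i}\,|Z_i|\Bigr]\ \le\ \frac BN\ =\ O\!\left(\frac{q^{3}}{N^{2}}+\frac{(\varphi+n)\,q}{N}\right).
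\]
Lemmas~\ref{lem:transcript} and~\ref{lem:regular} complete the proof.
\end{proof}

\subsection{A matching attack}\label{sec:attack}
Now assume (P3) for a constant $k$, on which the hidden constants may depend, and let $n\ge4$. Let $p$ be the least power of two with $p^{3}\ge16N^{2}$, and let $V\subseteq G$ be a subspace of size $p$. Write $f=f_{k+3}$. The distinguisher $D^{*}$ works as follows.
\begin{enumerate}
\item Choose $v\in G^{k}$ and $b\in G$ uniformly. Obtain the digest $a$ of $M_0=w_0vf_k$.
\item For each $i\in V$, make the forward query $(i,a)$. Call the answer $Y_i$.
\item For each $j\in V$, make the inverse query $(b,j)$. Call the answer $X_j$.
\item For each $u\in V$, make the forward query $(b+f,u)$. Let $d_u$ be the right half of the answer, plus $f$.
\item For each $i,j\in V$, write $Y_i+X_j=(m',m)$. Call $(i,j)$ a \emph{match} if $m'\in V$. Its \emph{key} is $i+m$, its \emph{message} is $M_0\,m\,m'f$, and its \emph{prediction} is $d_{j+m'}$.
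\item Evaluate $M_0$ by forward queries, and let $h$ be the left half of the resulting state. Take the first two matches with key $h$. Output $1$ iff they exist, their messages differ, and two hash queries confirm both predictions.
\end{enumerate}
The cost is $3p+O(1)=O(N^{2/3})$.

\begin{lemma}\label{lem:real}
In the real world, $D^{*}$ outputs $1$ with probability at least $0.92-O(N^{-1/3})$.
\end{lemma}
\begin{proof}
The state of $M_0$ is $(h,a)$. Consider a match with key $h$, so that $h+m=i$. The block $m$ leads to the state $Y_i+(0,m)$. The block $m'$ then gives the permutation input $Y_i+(m',m)=X_j$, and leads to $(b,j+m')$. Since $j+m'\in V$, the block $f$ gives the digest $d_{j+m'}$. So the prediction is correct. Also, $m$ determines $i$, and then $(m',m)$ determines $X_j$ and hence $j$. So different matches with key $h$ have different messages. It remains to show that there are at least two.

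Suppose first that every permutation call in items 1--4, including those inside the hash query, gets an independent uniform answer. Then the sums $Y_i+X_j$ are uniform, pairwise independent, and independent of $h$. The pair $(i,j)$ is a match with key $h$ iff $Y_i+X_j\in V\times\{h+i\}$. So the number of such matches has mean $\mu=p^{3}/N^{2}\ge16$ and variance at most $\mu$. By Chebyshev's inequality, it is less than two with probability at most $\mu/(\mu-1)^{2}<0.08$.

In this experiment, two calls share an input or an output with probability $O(p/N)$. Indeed, the inputs of items 2 and 4 can meet only if $b+f\in V$. The $O(1)$ calls of item 1 meet the values chosen in items 2--4 with probability $O(1/N)$, because $a$ is independent of their inputs and $b$ is independent of their inputs and outputs. They meet each other with probability $O(1/N)$. Each of the $O(p^2)$ remaining coincidences involves a uniform answer and has probability $N^{-2}$.

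Every outcome without such a repetition is at least as likely under a random permutation as in this experiment. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:ideal}
In the ideal world, with any simulator that makes at most $q_S$ oracle queries in all, $D^{*}$ outputs $1$ with probability at most $q_S/N^{k}+1/N$.
\end{lemma}
\begin{proof}
During items 1--5, the view of the simulator is independent of $v$ until it queries $\rho$ on a sequence beginning with $w_0v$. This is because the queries it receives depend only on $b$ and on the uniform value $\rho(M_0)$. So it makes such a query with probability at most $q_S/N^{k}$.

Suppose it does not. At the end of item 5, nobody has queried $\rho$ on a proper extension of $M_0$. For every $h\in G$, the two messages that item 6 would test, and their predictions, are now fixed. If the messages differ, both predictions are correct with probability $N^{-2}$. So the probability that any $h$ at all would pass the test is at most $1/N$, whatever the simulator does afterwards.
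\end{proof}

Lemmas~\ref{lem:real} and~\ref{lem:ideal} give the converse to Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:lower}
Suppose the padding satisfies (P3) for a constant $k$. There is a distinguisher $D^{*}$ of cost $O(2^{2n/3})$ such that, for every simulator $S'$ making at most $q_S$ oracle queries,
\[
\Adv(D^{*},S')\ \ge\ 0.92-O(2^{-n/3})-q_S/2^{kn}.
\]
\end{theorem}

Thus the threshold is $\Theta(2^{2n/3})$ for every padding which satisfies (P1)--(P3) with $\varphi\le2^{n/3}$. The padding of JH is one of these.

\section{Discussion and Future Work}\label{sec:disc}

\subsection{Shorter digests}
JH also has versions with $224$, $256$ and $384$ output bits, obtained by truncating the digest. Theorem~\ref{thm:upper} applies to them, since the simulator can extend the shorter oracle with private random bits. The attack needs the whole tag of $M_0$, so we claim tightness only for the $n$-bit digest. The exact threshold as a function of the digest length remains open. We have not tried to optimize the constants in Theorem~\ref{thm:upper}.

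\subsection{Other paddings}
Our attack extends a complete sequence, so it does not apply to prefix-free paddings. It would be interesting to know whether these give more than $2n/3$ bits. A better bound would probably need a different simulator, since ours gives up whenever a complete sequence becomes computable by accident.

\subsection{Other modes}
The proof separates two questions: how many coincidences there are, and whether the adversary can guess the hidden half of a state. This separation may be useful for other modes which carry part of the state around the primitive, such as the fast wide pipe~\cite{NP10}, and for versions of JH whose blocks are longer or shorter than the capacity.

\appendix

\section{Proof of Lemma~\ref{lem:regular}}
We stop the run after the first step which is not regular. Lemma~\ref{lem:structure} then holds before every step that is made. We bound the probability of each condition of Definition~\ref{def:regular} over the stopped run.

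\paragraph{(B1).} This has probability at most $q/N^{2}$ in each step.

\paragraph{(B2).} Three given symbols from different steps are equal with probability at most $N^{-2}$. The total is at most $(9J)^{3}/N^{2}$.

\paragraph{(B3).} Fix $c\in G$, and let $X$ be the number of ordered pairs with sum $c$ that a step adds. Each value occurs at most $18$ times among the earlier symbols, so $X\le2\cdot9\cdot18=324$. Given the past, $\mathbb{E}[X]\le2\cdot9\cdot9J/N$. Since $e^{t}\le1+2t$ on $[0,1]$, we get $\mathbb{E}[e^{X/324}]\le e^{J/N}$. Multiplying over the steps and applying Markov's inequality, the total exceeds $K$ with probability at most $e^{J^{2}/N-K/324}=e^{-2n}$. A union bound over $c$ gives at most $1/N$.

\paragraph{(B4).} A step has at most $2\cdot5J+4(3J+1)\le26J$ candidates. By Observation~\ref{obs:hit}, the total number $H$ of hits satisfies $\mathbb{E}[H]\le26J^{2}/N$. So $H>J$ with probability at most $26J/N$.

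\paragraph{(B5).} The old nodes which are not primaries are $\varepsilon$ and the secondaries of earlier hits. At most two uniform tags are compared with their tags and, in a forward or oracle step, with the tag of the own entry, which is fixed before the draw. The total is at most $2J(2+\mathbb{E}[H])/N=O(J/N+J^{3}/N^{2})$.

\paragraph{(B6).} The state of a primary is uniform in $G^{2}$. So this has probability at most $2(3J+1)\varphi^{2}/N^{2}$ in each step. The total is $O(\varphi^{2}J^{2}/N^{2})$, which is $O(\varphi q/N)$ since $\varphi q\le N$.

\paragraph{(B7).} Fix a candidate. It is a hit for one value of $z$, and that value fixes the tags of the primaries and of the own entry. By Observation~\ref{obs:hit}, there are then $O(\varphi+J)$ forbidden values of $g$. The total over all candidates and steps is $O(J^{2}(\varphi+J)/N^{2})$.

\paragraph{(B8).} In a step with attached entries, the shift of the own entry is $z$ plus a constant, and that of an attached entry is $g$ plus a constant. These coincide with probability at most $4/N$ in each step.

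Two attached entries, of $M=vf$ and $M'=v'f'$, have the same shift iff $\rho(M)=\rho(M')$. This is decided before the step, so we trace it back to an earlier one. Call two distinct sampled sequences \emph{linked} if they differ only in their last block, or if they have the form $wmf$ and $w'm'f'$, for distinct nodes $w,w'$ with
\begin{equation}\label{eq:link}
s(w)+(m,0)=s(w')+(m',0).
\end{equation}
The sequences $M$ and $M'$ above are linked. Indeed, either $v=v'$, or both primaries arise by applying the own entry to old nodes $w,w'$. Now consider the following events.
\begin{enumerate}[label=(E\arabic*)]
\item An oracle step samples a sequence with the same digest as an earlier sampled sequence, and the two differ only in their last block or are linked through old nodes.
\item A step creates a primary $w$ which satisfies~\eqref{eq:link} for some old node $w'$ and some sequences $wmf$ and $w'm'f'$ sampled in or before that step.
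\end{enumerate}
We claim that if $\rho(M)=\rho(M')$, then (E1) or (E2) has occurred. This is clear if $v=v'$. Otherwise, $w$ and $w'$ are primaries of different steps, by Lemma~\ref{lem:structure}(ii). Take the latest of the steps which created $w$ and $w'$ and sampled $M$ and $M'$. If it created $w$ or $w'$, we have (E2). If not, we have (E1).

In (E1), the new sequence is compared with at most three others. By (P2), at most one differs from it only in the last block. For links of the second kind, the new sequence determines $w$ and $m$. There is at most one other node $w'$ with the tag of $w$, equation~\eqref{eq:link} determines $m'$, and (P2) leaves two choices of $f'$. So (E1) has probability at most $3/N$ in each step.

In (E2), a primary and a choice of two sampled sequences determine one forbidden state. So (E2) has probability at most $2J^{2}/N^{2}$ in each step. The total for (B8) is $O(J/N+J^{3}/N^{2})$.

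\paragraph{(B9).} In an inverse step, two hits involve distinct nodes with the same tag. These have different left halves, so the hits lead to different tags.

For the other steps, it is enough to bound the probability that (B9) holds while (B5) and (B8) do not. The old node in a hit of type (b) is then a primary of an earlier step $\sigma$, so its left half is $g_\sigma$. By Observation~\ref{obs:hit}, whether two hits lead to the same tag does not depend on $g$, and either hit determines $z$. We count the possible values of $z$.
\begin{itemize}
\item \emph{Two hits of type (a).} Their old entries are distinct, because the primaries of a step have distinct tags. These entries have equal shifts. By (B8) for the earlier steps, they were created in different steps. So (B3) leaves at most $K$ choices of the two entries, and $O(K)$ values of $z$.
\item \emph{One hit of each type.} Let the first use the old entry $e$, and the second use the old node $w$ and the attached entry of $M$. Then $\sh(e)+\ell(w)=\rho(M)$. There are at most four choices of $M$. For each, Lemma~\ref{lem:structure}(iv) leaves at most $2(K+4)$ choices of $(e,w)$. This gives $O(K)$ values of $z$.
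\item \emph{Two hits of type (b).} Let them use the old nodes $w,w'$ and the attached entries of $M,M'$. Then $\ell(w)+\ell(w')=\rho(M)+\rho(M')$. If $M=M'$, then $w$ and $w'$ are distinct nodes with the same state, contrary to Lemma~\ref{lem:structure}(ii). Otherwise the right side is non-zero, since (B8) does not hold. So $w$ and $w'$ come from different steps, and (B3) leaves $O(K)$ values of $z$.
\end{itemize}
The total for (B9) is $O(JK/N)=O(J^{3}/N^{2}+nJ/N)$.

\medskip
Adding the nine bounds and substituting $J=2q$ proves the lemma. \qed

\end{document}
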